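\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\theoremstyle{remark}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Contact processes run by componentwise random clocks]{Contact processes run by componentwise random clocks: a universal extinction bound and the existence of a survival phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random time-change, inverse subordinators, renewal contact process, phase transition, renormalization}

\begin{abstract}
In the graphical construction of the contact process, we let each transmission process, or each recovery process, run on a random clock of its own. We ask when the infection can survive for some value of the remaining parameter. For clocks acting on the transmissions in $\Z^d$, we prove that a small mean contact rate forces extinction, whatever the dependence in time. It follows that, for renewal clocks and $d\ge2$, there is a phase transition if and only if the inter-arrival law has finite mean. We show that this equivalence is false for $d=1$. For renewal clocks acting on the recoveries, we decide whether the critical rate is finite for every law and every connected, locally finite graph. This answers a question of Fontes, Mountford, Ungaretti and Vares, and closes the gap left by Fontes, Gomes and Sanchis on finite graphs.
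\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(H_1(t),\dots,H_d(t))$ be a multivariate subordinator and put $L_j(t)=\inf\{s>0:H_j(s)>t\}$. Beghin, Macci and Ricciuti \cite{BMR} proposed to run the $j$-th component of a Markov process on the clock $L_j$. The components then stop and restart at different moments, and the process is studied by giving each of them its own time variable. Starting from Poisson processes, one obtains
\begin{equation}\label{vector}
\bigl(N_1(L_1(t)),\dots,N_d(L_d(t))\bigr),\qquad t\ge0,
\end{equation}
which is a vector of possibly dependent renewal processes.

Such a time-change can be applied to the Poisson processes in Harris' construction \cite{Ha} of the contact process. More generally, we replace them by renewal processes with an arbitrary inter-arrival law $\mu$, having tail $\bar F$ and mean $m\in(0,\infty]$. Our problem is to find the laws for which the infection is able to survive. It has two versions.

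In the first version the clocks act on the transmissions, so that contacts may come in bursts separated by long pauses. Recoveries occur at rate $\delta$, and $\delta_c$ is the infimum of the rates for which extinction is certain. This model is due to Hil\'ario, Ungaretti, Valesin and Vares. For continuous $\mu$ they proved three results \cite[Theorem 1.3]{HUVV}. First, $\delta_c>0$ if $d\ge2$ and $m<\infty$. Second, $\delta_c=0$ if
\begin{equation}\label{old1}
t^{-(1-\epsilon)}\le \bar F(t)\le t^{-\epsilon}\qquad\text{for some $\epsilon>0$ and all large $t$},
\end{equation}
and two regularity conditions hold. Third, $\delta_c<\infty$ if
\begin{equation}\label{old2}
\int_1^\infty t\,e^{\theta\sqrt{\log t}}\mu(dt)<\infty\qquad\text{for a sufficiently large $\theta$}.
\end{equation}
The existence of a phase transition was left undecided for the remaining laws, and the authors expected a suitable extension of the first result to $d=1$.

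In the second version the clocks act on the recoveries, while transmissions occur at rate $\lambda$, with critical value $\lambda_c$. This is the renewal contact process of \cite{FMMV,FMV}. If $\mu$ is a point mass, all sites recover together and $\lambda_c=\infty$. Fontes, Mountford, Ungaretti and Vares \cite{FMUV} asked for which laws $\lambda_c<\infty$, the difficult case being $d=1$. Santos and Vares \cite{SV} gave sufficient conditions. De Carvalho and de Lima \cite{CL} recently treated all non-degenerate arithmetic laws, and all laws whose renewal measure has a uniformly small atomic part on short intervals. Non-arithmetic laws with large atoms remained. On a connected graph with $k$ vertices, and for $\bar F$ regularly varying of index $-\alpha$ with $\frac12<\alpha<1$, Fontes, Gomes and Sanchis \cite{FGS} decided the question except when
\begin{equation}\label{gap}
2+\frac{2\alpha-1}{(1-\alpha)(2-\alpha)}\le k\le\frac1{1-\alpha}.
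\end{equation}

Our setting resembles that of \cite{BMR} in that each component has its own clock, and Example \ref{exsub} comes from that paper. To stop the infection, we cure each site at its own time, chosen inside a pause of its contacts. To keep the infection alive, we use the fact that different clocks do not pause together. Our renormalization by crossings of boxes, and the use of suprema over the starting times of the clocks, come from \cite{FMV,FMUV,HUVV}. Those works decouple in time by waiting until all clocks in a box have renewed, which is the source of \eqref{old2}. Our extinction proof does not decouple the contacts in time at all. In this it is closer to the arguments for static environments in \cite{CK,Kl}, where one pays for cutting the connections through a few bad regions.

The results are organized as follows. Section 2 contains the definitions and two auxiliary estimates. In Section 3 we prove that the infection on $\Z^d$ dies out as soon as the mean number of contacts per edge, during one mean recovery time, is below a constant. The contacts must have a finite range of dependence in space, but they are arbitrary in time. In Section 4 we deduce that $\delta_c\le C(d)/m$ for every $\mu$, and that
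\begin{equation}\label{main1}
0<\delta_c<\infty\iff m<\infty\qquad(d\ge2).
\end{equation}
For $d=1$ we show that a finite mean does not suffice, whereas any moment of order greater than one does. In Section 5 we turn to the recoveries. On every infinite connected graph,
\begin{equation}\label{main2}
\lambda_c<\infty\iff\mu\text{ is not a point mass}.
\end{equation}
On a connected graph with $k$ vertices, $\lambda_c$ is either $0$ or $\infty$, and
\begin{equation}\label{main3}
\lambda_c=0\iff\sum_{n\ge0}P\bigl(\text{a given clock renews in }(n,n+1]\bigr)^k<\infty.
\end{equation}

There are two limitations. In Sections 3 and 4 the recoveries are Poisson, while \cite{HUVV} also allows renewal recoveries. Moreover, we do not determine the exact tail condition that replaces \eqref{main1} when $d=1$.

\vspace{0.1cm}

\textit{Notation:} $|A|$ is the cardinality of a finite set or the length of an interval. The letters $c,C$ denote positive constants whose values may change. All graphs are locally finite, and $1/\infty=0$.

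\section{Random clocks and infection paths}

Subsection \ref{prel} fixes the setting and recalls some renewal theory. Subsection \ref{aux} contains two estimates needed in Section 5.

\subsection{Preliminaries}\label{prel}

Let $G$ be a connected graph with vertex set $V$ and a distinguished site $o$. Each site $x$ carries a set $R_x$ of \emph{recoveries}, and each ordered pair of neighbours carries a set $A_{xy}$ of \emph{contacts}. These sets of \emph{marks} are random subsets of $(0,\infty)$, with finitely many points in each bounded interval.

As in \cite{FMV,HUVV}, a \emph{path} is a right-continuous function $\gamma:[s,t]\to V$ with finitely many jumps, such that $v\notin R_{\gamma(v)}$ for all $v$, and which jumps from $x$ to $y$ only at times in $A_{xy}$. Let $\xi_t$ be the set of sites $y$ such that a path joins $(o,0)$ to $(y,t)$. The infection \emph{survives} if $\xi_t\ne\emptyset$ for all $t$, and \emph{dies out} otherwise.

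A family of marks is \emph{$r$-dependent} if, for any two sets of sites at distance at least $r$, the marks of the sites and edges inside the first set are independent of those inside the second. Observe that this concerns whole time lines, so the two sets may be inspected at unrelated times.

Let $J_1,J_2,\dots$ be i.i.d.\ with law $\mu$ on $(0,\infty)$, and set
\[
H(n)=J_1+\dots+J_n,\qquad L(t)=\min\{n:H(n)>t\},\qquad R=\{H(n):n\ge1\}.
\]
A random set distributed as $R$ is called a \emph{$\mu$-clock}. Since $L(t)$ is a stopping time, the clock starts afresh at $H(L(t))$. Independent clocks can be restarted together in this way, each at its own index.

The renewal measure $U(B)=\sum_{n\ge0}P(H(n)\in B)$ satisfies
\[
U([t,t+1])\le U([0,1])<\infty,\qquad U([0,t])=\E L(t)\ge\max(1,t/m).
\]
Let $s_\mu$ be the span of $\mu$ if $\mu$ is arithmetic, and $s_\mu=0$ otherwise. Blackwell's theorem \cite[Chapter XI]{Fe} gives
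\begin{equation}\label{blackwell}
\limsup_{t\to\infty}U([t,t+h])\le\frac{h+s_\mu}{m},\qquad h>0.
\end{equation}
Splitting according to the last renewal up to time $s$, we have
\begin{equation}\label{pause}
P\bigl(R\cap(s,s+T]=\emptyset\bigr)=\int_{[0,s]}\bar F(s+T-v)\,U(dv).
\end{equation}
Let $g(T)$ be the supremum of \eqref{pause} over $s\ge0$. Then
\[
g(T)\le U([0,1])\sum_{i\ge0}\bar F(T+i).
\]
Hence $g(T)\to0$ if $m<\infty$, and $g(T)\le CT^{-\eta}$ if $\mu$ has a finite moment of order $1+\eta$.

\begin{ex}\label{exsub}
Suppose that in \eqref{vector} the $H_j$ are strictly increasing and the $N_j$ are unit rate Poisson processes, independent of the subordinator. The jump times of $N_j(L_j(t))$ form a $\mu_j$-clock, where $\mu_j$ is the law of $H_j$ at an independent exponential time of mean one \cite[Section 4.1]{BMR}. Its mean is $\E H_j(1)$. These $d$ clocks are in general dependent. In the stable case they are fractional Poisson processes, and their means are infinite.
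\end{ex}

\subsection{Auxiliary results}\label{aux}

The first estimate says that a non-degenerate clock cannot keep a prescribed sequence of appointments.

\begin{prop}\label{desync}
Suppose that $\mu$ is not a point mass. There are $h>0$ and $q<1$ such that, for all disjoint closed intervals $I_1,\dots,I_l$ of length at most $h$ and all $K\ge1$,
\begin{align}
P(R\cap I_i\ne\emptyset\text{ for all }i)&\le q^l,\label{des1}\\
P(|R\cap I_i|>K\text{ for all }i)&\le P(H(K)\le h)^l.\label{des2}
\end{align}
\end{prop}

\begin{proof}
Call $t>0$ \emph{sure} if $P(t\in R)=1$. A bounded interval has finite $U$-measure, so it contains finitely many sure times. Suppose there is one, and let $t_0$ be the smallest. Conditioning on $J_1$ shows that, almost surely, either $J_1=t_0$ or $t_0-J_1$ is sure. Thus $J_1=t_0$ almost surely, which is excluded. So no time is sure.

Suppose that \eqref{des1} with $l=1$ fails for all $h$ and $q$. Then there are intervals, with lengths tending to $0$, which meet $R$ with probabilities tending to $1$. They cannot accumulate at a finite time, since that time would be sure. They cannot tend to infinity either, by \eqref{blackwell} and because $s_\mu<m$. This proves \eqref{des1} for $l=1$.

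For general $l$, order the intervals from left to right and restart the clock at its first point in each of them. This gives \eqref{des1}. It also gives \eqref{des2}, because after each restart the next $K$ increments must have sum at most $h$, and must be completed before the next interval begins.
\end{proof}

We say that a finite set $\Lambda\subset V$ is \emph{flooded} during an interval $I$ if there are $s<s'$ in the interior of $I$ such that, for all $x,y\in\Lambda$, a path in $\Lambda$ joins $(x,s)$ to $(y,s')$.

\begin{prop}\label{flood}
Let the contacts be independent Poisson processes of rate $\lambda>0$, independent of the recoveries. Let $\Lambda$ be connected, with $k$ sites. Given the recoveries, if at most $N$ of them lie in $\Lambda\times I$, then $\Lambda$ is flooded during $I$ with probability at least
\[
\Bigl(1-\exp\Bigl\{-\frac{\lambda|I|}{2k(N+1)}\Bigr\}\Bigr)^{k^3}.
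\]
\end{prop}

\begin{proof}
The interior of $I$ contains a closed interval of length $|I|/(2(N+1))$ with no recovery in $\Lambda$. Divide it into $k$ equal parts. It is enough that each ordered pair of neighbours in $\Lambda$ have a contact in the interior of each part.
\end{proof}

\section{Extinction under arbitrary clocks}

In this section $G=\Z^d$, and distances are taken in the maximum norm. The recoveries are independent Poisson processes of rate $\delta$, independent of the contacts. The contacts are $r$-dependent. We assume no renewal structure, stationarity or mixing. By a change of time unit, we take $\delta=1$ everywhere except in the statement of Theorem \ref{univ}.

\subsection{Curing each site at its own time}

For an integer $t\ge0$, let $N_x(t)$ be the number of times in $(t,t+1]$ at which there is a contact from or to $x$. Fix a finite set $\Lambda$ and an integer $s\ge0$. For $t\ge s$, let $\zeta_t$ be the set of sites $x$ such that a path in $\Lambda$ joins $\Lambda\times\{s\}$ to $(x,t)$.

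For $S\subset\Lambda$, let $D_t(S)$ consist of $S$ and of all sites joined to $S$ by a chain of edges of $\Lambda$, each having a contact in $(t,t+1]$ in at least one direction. The cost of curing $S$ is measured by
\[
Y_t(S)=\prod_{x\in D_t(S)}2\bigl(1+N_x(t)\bigr)\ge1.
\]

\begin{prop}\label{cut}
For every integer $T\ge1$ and every $b\in(0,1]$,
\[
P(\zeta_{s+2T}\ne\emptyset)\le4\,T^{-b/2}\max_{s+T\le t<s+2T}\E\bigl[Y_t(\zeta_t)^b\bigr].
\]
\end{prop}

\begin{proof}
Let $\mathcal G_t$ be generated by all the contacts and by the recoveries up to time $t$. Then $D=D_t(\zeta_t)$ and $Y_t=Y_t(\zeta_t)$ are $\mathcal G_t$-measurable. We first show that
\begin{equation}\label{onestep}
P(\zeta_{t+1}=\emptyset\mid\mathcal G_t)\ge1/Y_t.
\end{equation}

The contacts from or to $x$ divide $(t,t+1)$ into at most $1+N_x(t)$ open intervals, of lengths $l_1,l_2,\dots$. Let $I_x(v)$ be the one containing $v$. By Jensen's inequality,
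\[
\int_t^{t+1}\log|I_x(v)|\,dv=\sum_il_i\log l_i\ge-\log(1+N_x(t)).
\]
Summing over $x\in D$, we find a time $v$ such that
\[
\prod_{x\in D}|I_x(v)|\ge\prod_{x\in D}(1+N_x(t))^{-1}.
\]
Since $1-e^{-l}\ge l/2$ for $0\le l\le1$, with conditional probability at least $1/Y_t$ every $x\in D$ has a recovery at some time $t_x\in I_x(v)$.

Consider a path in $\Lambda$ from $\zeta_t\times\{t\}$ to time $t+1$. At time $v$ it is at some $x\in D$. It can neither enter nor leave $x$ during $I_x(v)$, so it is at $x$ at time $t_x$, which is forbidden. This proves \eqref{onestep}.

The events $\{\zeta_t\ne\emptyset,\ \zeta_{t+1}=\emptyset\}$ are disjoint, so \eqref{onestep} gives
\[
\E\sum_{t\ge s}\mathbf 1_{\{\zeta_t\ne\emptyset\}}\,Y_t^{-1}\le1.
\]
If $\zeta_{s+2T}\ne\emptyset$, then either this sum is at least $\sqrt T/2$, or $Y_t>\sqrt T$ for at least half of the integers $t\in[s+T,s+2T)$. By Markov's inequality, these two events have probabilities at most $2T^{-1/2}$ and $2T^{-b/2}\max_t\E Y_t^b$.
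\end{proof}

Put $\chi=(r+2)^d$. The variables $N_x(t)$, with $x$ in one residue class modulo $r+2$, are independent. H\"older's inequality over the $\chi$ classes gives, for every finite $D$ and all non-negative functions $f_x$,
\begin{equation}\label{holder}
\E\prod_{x\in D}f_x(N_x(t))^{1/\chi}\le\prod_{x\in D}\bigl(\E f_x(N_x(t))\bigr)^{1/\chi}.
\end{equation}
This controls the cost of a deterministic set.

\begin{prop}\label{cost}
Suppose that $\E N_x(t)\le4d\varepsilon$ for all $x$, where $4^d(16d\varepsilon)^{1/\chi}\le\frac12$. Then
\[
\E\bigl[Y_t(S)^{1/\chi}\bigr]\le4^{(d+2)|S|}\qquad\text{for all }S\subset\Lambda.
\]
\end{prop}

\begin{proof}
We may assume $S\ne\emptyset$. A possible value $D$ of $D_t(S)$ is determined by exploring it from $S$ in a fixed order and recording, at each of its sites, which neighbours belong to $D$. So there are at most $4^{d(|S|+l)}$ possible values with $|D\setminus S|=l$.

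On $\{D_t(S)=D\}$ we have $N_x(t)\ge1$ for $x\in D\setminus S$, and hence $2(1+N_x(t))\le4N_x(t)$ for these sites. Apply \eqref{holder} with $f_x(n)=2(1+n)$ on $S$ and $f_x(n)=4n$ on $D\setminus S$. We get
\[
\E\bigl[Y_t(S)^{1/\chi}\bigr]\le\sum_{l\ge0}4^{d(|S|+l)}\,4^{|S|}(16d\varepsilon)^{l/\chi}\le2\cdot4^{(d+1)|S|}.\qedhere
\]
\end{proof}

\subsection{The extinction theorem}

In Proposition \ref{cut} the set to be cured is random. We will show that, after a long time, its cost has a bounded fractional moment, uniformly in the size of the box. This takes the place of decoupling in time.

\begin{te}\label{univ}
There are $\varepsilon,c,C>0$, depending only on $d$ and $r$, with the following property. If
\begin{equation}\label{small}
\E\,\bigl|A_{xy}\cap(t,t+1/\delta]\bigr|\le\varepsilon\qquad\text{for all neighbours $x,y$ and all $t\ge0$},
\end{equation}
then $P(\xi_t\ne\emptyset)\le C(\delta t)^{-c}$ for all $t>0$. In particular, the infection dies out almost surely.
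\end{te}

\begin{proof}
Let $b=1/(2\chi)$, $a=b/4$ and $j_0=1+5/a$. We will choose first a large even integer $\Theta$ and then a small $\varepsilon$, both depending only on $d$ and $r$. In particular, Proposition \ref{cost} will apply. For $j\ge0$ put
\[
\ell_j=5^jr,\qquad T_j=\Theta^{(j+1)(j+2)}.
\]
The \emph{$j$-cube} of index $z\in\Z^d$ is the set $Q$ of sites in $\ell_jz+[0,\ell_j)^d$. Let $Q^*$ be the union of $Q$ and the $3^d-1$ surrounding $j$-cubes.

For an integer $k\ge0$, let $F_j(Q,k)$ be the following event. There are a path $\gamma$ and a time $v\in[kT_j,(k+1)T_j]$ with $\gamma(v)\in Q$, such that $\gamma$ lasts at least $T_j$ or visits a site at distance at least $\ell_j$ from $\gamma(v)$.

By shortening $\gamma$, we may require that it lie in $Q^*\times[(k-1)T_j,(k+2)T_j]$. Thus $F_j(Q,k)$ depends only on the marks inside $Q^*$. Events of this kind, for cubes whose indices are at mutual distance at least $4$, are therefore independent, whatever the values of $k$. Note also that a shortened path which lasts $T_j$ covers one of six intervals $[iT_j/2,(i+1)T_j/2]$.

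Let $p_j=\sup_{Q,k}P(F_j(Q,k))$. We prove by induction that
\begin{equation}\label{ind}
p_j\le T_j^{-a}.
\end{equation}
A shortened path either uses a contact or stays at one site of $Q$. Hence
\[
p_j\le6d\,(3\ell_j)^dT_j\,\varepsilon+6\,\ell_j^d\,e^{-T_j/2}.
\]
This gives \eqref{ind} for all $j\le j_0$, when $\Theta$ is large and then $\varepsilon$ is small.

Now let $j\ge j_0$, assume \eqref{ind} at the levels $0,\dots,j$, and consider a shortened path realizing $F_{j+1}(Q,k)$. We bound the probability of each of the two alternatives by $\frac12T_{j+1}^{-a}$.

\emph{The path travels far.} It visits two sites at distance $5\ell_j$. Then two independent events $F_j(Q_1,k_1)$ and $F_j(Q_2,k_2)$ occur. There are at most $3\cdot15^d\,T_{j+1}/T_j$ choices for each pair $(Q_i,k_i)$. Since $T_{j+1}/T_j=\Theta^{2(j+2)}$, the probability is at most
\[
\bigl(3\cdot15^d\,\Theta^{2(j+2)}\,T_j^{-a}\bigr)^2=9\cdot15^{2d}\,\Theta^{(j+2)(4-a(j-1))}\,T_{j+1}^{-a}.
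\]
As $a(j-1)\ge5$, this is at most $\frac12T_{j+1}^{-a}$ once $\Theta\ge18\cdot15^{2d}$.

\emph{The path lasts long.} Take $\Lambda=Q^*$ and $T=T_{j+1}/4\ge T_j$. Then $\zeta_{s+2T}\ne\emptyset$ for one of at most six starting times $s$. Fix such an $s$ and an integer $t\ge s+T$.

For $S\subset\Lambda$ and $0\le i\le j$, let $n_i(S)$ be the number of $i$-cubes which meet $S$. Each site of $\zeta_t$ is the endpoint of a path lasting at least $T_i$. So, on $\{\zeta_t=S\}$, the event $F_i(Q',\lfloor t/T_i\rfloor)$ occurs for each of these cubes $Q'$. At least $4^{-d}n_i(S)$ of them have indices in one class modulo $4$. Therefore
\[
P(\zeta_t=S)\le T_i^{-a4^{-d}n_i(S)},\qquad 0\le i\le j.
\]
Raise the $i$-th inequality to the power $1/((i+1)(i+2))$ and multiply. These powers have sum less than $1$, so
\[
P(\zeta_t=S)^{1/2}\le w^{\,n_0(S)+\dots+n_j(S)},\qquad w=\Theta^{-a4^{-d}/2}.
\]
Put $M=2^{d+2}$. By the Cauchy--Schwarz inequality and Proposition \ref{cost},
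\begin{equation}\label{sumS}
\E\bigl[Y_t(\zeta_t)^b\bigr]=\sum_{S\subset\Lambda}\E\bigl[\mathbf 1_{\{\zeta_t=S\}}Y_t(S)^b\bigr]\le\sum_{S\subset\Lambda}w^{\,n_0(S)+\dots+n_j(S)}M^{|S|}.
\end{equation}

Let $Z_i$ be the sum of $w^{n_0(S)+\dots+n_i(S)}M^{|S|}$ over the non-empty subsets $S$ of one $i$-cube. Splitting a cube into its subcubes gives
\[
Z_0=w\bigl((1+M)^{r^d}-1\bigr),\qquad Z_{i+1}=w\bigl((1+Z_i)^{5^d}-1\bigr).
\]
Take $\Theta$ so large that $w\max\{(1+M)^{r^d},2^{5^d}\}\le1$. Then $Z_i\le1$ for all $i$. Since $\Lambda$ consists of $15^d$ $j$-cubes, the right-hand side of \eqref{sumS} equals $(1+Z_j)^{15^d}\le2^{15^d}$.

By Proposition \ref{cut}, the second alternative has probability at most
\[
24\cdot2^{15^d}\,(T_{j+1}/4)^{-2a}.
\]
For large $\Theta$ this is at most $\frac12T_{j+1}^{-a}$, uniformly in $j$. The induction is complete.

Finally, if $T_j\le t<T_{j+1}$, then $t\le T_j^3$ and $P(\xi_t\ne\emptyset)\le p_j\le t^{-a/3}$.
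\end{proof}

\begin{os}
Polynomial decay is the best one can expect. Suppose that the edges are independent, and that each is active forever at rate $\theta\ge1$ with probability $\varepsilon/\theta$ and is silent otherwise. Then \eqref{small} holds. An active edge keeps the infection alive for a time $\theta$ with probability bounded below, so $P(\xi_\theta\ne\emptyset)\ge c\varepsilon/\theta$.
\end{os}

\section{Time-change of the transmissions}

We keep $G=\Z^d$ and the Poisson recoveries of rate $\delta$. Now each edge carries a $\mu$-clock $A_{xy}=A_{yx}$. We say that the site $x$ \emph{owns} the edges $\{x,x+e_i\}$, $1\le i\le d$. The $d$-tuples of clocks owned by different sites are independent, while the dependence within a tuple is arbitrary. Independent edges give the model of \cite{HUVV}. Another choice is to give each site an independent copy of the vector in Example \ref{exsub}, with equal marginal laws. In all cases the contacts are $1$-dependent.

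The survival probability is non-increasing in $\delta$, and we put
\[
\delta_c=\inf\{\delta>0:\text{the infection dies out almost surely}\}.
\]

\begin{prop}\label{finite}
Almost surely, only finitely many sites are infected during each bounded time interval.
\end{prop}

\begin{proof}
Remove finitely many points from $[0,t]$ so that each remaining open interval $I$ has $U(I)<(2d)^{-2}$. A self-avoiding chain of $n$ edges contains at least $n/2$ edges with distinct owners. So the probability that some such chain from a given site has a contact in $I$ on every edge is at most $(2d)^nU(I)^{n/2}$, which tends to $0$. Thus the edges with a contact in $I$ form only finite clusters. At each removed point a path makes at most one step.
\end{proof}

\subsection{The first moment criterion}

Part (ii) of the next theorem is proved in \cite{HUVV} for independent edges and continuous $\mu$. We include the argument, which uses each edge only once, in order to cover our setting. The new part is (i).

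\begin{te}\label{edges}
Let $\mu$ be any probability law on $(0,\infty)$.
\begin{itemize}
\item[(i)] For $d\ge1$ we have $\delta_c\le C(d)/m$. In particular, $\delta_c$ is always finite, and $\delta_c=0$ if $m=\infty$.
\item[(ii)] If $d\ge2$ and $m<\infty$, then $\delta_c>0$.
\end{itemize}
Hence, for $d\ge2$, we have $0<\delta_c<\infty$ if and only if $m<\infty$.
\end{te}

\begin{proof}
(i) Take $\varepsilon$ from Theorem \ref{univ} with $r=1$. Put $C(d)=2\log(2d+1)/\varepsilon$, and let $\delta>C(d)/m$.

Suppose first that $s_\mu/m\le\varepsilon/2$. Then $(1/\delta+s_\mu)/m<\varepsilon$. By \eqref{blackwell}, condition \eqref{small} holds from some time $t_0$ on. Applying Theorem \ref{univ} to the marks after $t_0$, we see that almost surely the infection started at any $(x,t_0)$ dies out. Since $\xi_{t_0}$ is finite by Proposition \ref{finite}, the original infection dies out too.

Suppose next that $s_\mu/m>\varepsilon/2$. Paths can jump only at multiples of $s_\mu$, so
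\[
P(\xi_{ns_\mu}\ne\emptyset)\le(2d+1)^ne^{-\delta ns_\mu}.
\]
This tends to $0$, because $\delta s_\mu>\log(2d+1)$.

(ii) Fix $h>0$. We explore the quadrant spanned by $e_1,e_2$ one diagonal at a time, starting with $\sigma_o=0$. A site $x$ with $\sigma_x<\infty$ is called open if it has no recovery in $[\sigma_x,\sigma_x+h]$ and both edges $\{x,x+e_1\}$, $\{x,x+e_2\}$ have a contact in $(\sigma_x,\sigma_x+h]$. For $y$ on the next diagonal, let $\sigma_y$ be the earliest such contact from an open predecessor, and $\sigma_y=\infty$ if there is none.

The times $\sigma_x$ on a diagonal are determined by the marks belonging to earlier diagonals. Given those marks, the sites with $\sigma_x<\infty$ are open independently, each with probability at least $1-\delta h-2g(h)$. For large $h$ and then small $\delta$, this exceeds the critical value of oriented site percolation, which is less than $1$ \cite{Du}. So infinitely many sites are open with positive probability. Each open site $x$ belongs to $\xi_{\sigma_x}$, and Proposition \ref{finite} gives survival.
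\end{proof}

\subsection{The line}

On $\Z$ the edges are independent, and the infection cannot go round a silent edge. Part (i) below applies, for instance, to continuous laws with $\bar F(t)\sim t^{-1}(\log t)^{-3/2}$. These have finite mean, so Theorem \ref{edges}(ii) is false for $d=1$.

\begin{te}\label{line}
Let $d=1$.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}t(\log t)^\beta\bar F(t)>0$ for some $\beta\in(1,2)$, then $\delta_c=0$.
\item[(ii)] If $\int t^{1+\eta}\mu(dt)<\infty$ for some $\eta>0$, then $\delta_c>0$.
\end{itemize}
\end{te}

\begin{proof}
(i) By Theorem \ref{edges} we may assume $m<\infty$. The hypothesis does not depend on the time unit, so it is enough to treat $\delta=1$. For a large integer $t$ put
\[
n=\lceil(\log t)^4\rceil,\qquad l=\lceil(\log t)^{\beta/2}\rceil,\qquad T=\lfloor\sqrt t\rfloor.
\]

Let $\sigma_0=0$, and let $\sigma_{x+1}$ be the first contact of $\{x,x+1\}$ after $\sigma_x$. The site $x\ge0$ is not infected before $\sigma_x$. Given $\sigma_0,\dots,\sigma_x$, with $\sigma_x=s\le t$, formula \eqref{pause} shows that $\sigma_{x+1}>2s+1$ with probability at least
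\[
U([0,s])\,\bar F(2s+1)\ge c(\log t)^{-\beta}.
\]
Each such event at least doubles $\sigma_x+1$. Since $n(\log t)^{-\beta}\ge(\log t)^2$, comparison with a binomial variable gives $P(\sigma_n\le t)\to0$. By symmetry, $\xi_t\subset(-n,n)$ with probability tending to $1$.

Call an edge \emph{idle} if it has no contact in $(t,t+2T]$. Choose $h$ with $g(h)\le\frac12$, so that $U((s,s+h])\ge\frac12$ for all $s\ge0$. By \eqref{pause}, an edge is idle with probability at least
\[
\frac12\sum_{1\le i\le t/h}\bar F(2T+ih)\ge c(\log t)^{1-\beta}.
\]
So, except with probability at most $4n\exp\{-c(\log t)^{1-\beta/2}\}\to0$, every run of $l$ consecutive edges in $[-2n,2n]$ contains an idle edge.

When both events occur, a path from $(o,0)$ to time $t+2T$ stays, during $[t,t+2T]$, in a set $\Lambda$ of $l$ consecutive sites of $[-2n,2n]$. For each fixed $\Lambda$, inequality \eqref{holder} with $\chi=3$ bounds the expectation in Proposition \ref{cut}, for $b=\frac13$, by $C^l$. Therefore
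\[
P(\xi_{t+2T}\ne\emptyset)\le o(1)+4(4n+1)\,T^{-1/6}C^l\longrightarrow0.
\]

(ii) We use two rules for joining paths on the line.

\emph{Switching.} Let $\gamma,\gamma'$ be paths defined on $[s,s']$. If $\gamma-\gamma'$ is non-negative at one endpoint and non-positive at the other, there is a path equal to $\gamma$ up to $s$ and to $\gamma'$ from $s'$ on. Indeed, at some time $v$ either $\gamma(v)=\gamma'(v)$, or the paths exchange sites, so that $\gamma(v-)=\gamma'(v)$. Follow $\gamma$ before $v$ and $\gamma'$ from $v$ on.

\emph{Gluing.} A \emph{traversal} of a space interval $I$ during a time interval $J$ is a path in $I$, defined on a subinterval of $J$, from one end of $I$ to the other. Suppose that $\gamma,\gamma'$ are paths in $I$ defined throughout $J$, and that $I$ is traversed in both directions during $J$. Then some path in $I$ equals $\gamma$ up to the beginning of $J$ and $\gamma'$ from the end of $J$ on. Indeed, if $\gamma\le\gamma'$ at the beginning of $J$, switch from $\gamma$ to the rightward traversal, and then from the resulting path to $\gamma'$. The other case is symmetric.

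We now read each clock at its own time. For $\mathbf a=(a_e)$ with $a_e\ge0$, let $P^{\mathbf a}$ be the law of the marks when $A_e$ is replaced by $(A_e-a_e)\cap(0,\infty)$. This family of laws is preserved by space translations and forward time shifts.

Fix an integer $K\ge11$ with $K^\eta\ge6$, and put $\ell_n=3^n$ and $T_n=K^nT_0$. Consider the following three events:
\begin{itemize}
\item some path stays in $[0,\ell_n]$ throughout $[0,3T_n]$;
\item $[0,2\ell_n]$ is traversed rightwards during $[0,T_n]$;
\item $[0,2\ell_n]$ is traversed leftwards during $[0,T_n]$.
\end{itemize}
Let $q_n$ be the supremum over $\mathbf a$ of the largest of their three failure probabilities.

Glue paths over the intervals $[2iT_n,(2i+3)T_n]$, $0\le i<2K$, using traversals during the overlaps. We find that, except with probability at most $6Kq_n$, some path stays in $[0,\ell_n]$ throughout $[0,3T_{n+1}]$. The strip $[2\ell_n,3\ell_n]$ gives an independent attempt. So the first event fails at level $n+1$ with probability at most $(6Kq_n)^2$.

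Next take rightward traversals of $[i\ell_n,(i+2)\ell_n]$ during $[iT_n,(i+1)T_n]$, for $0\le i\le4$. Take also paths staying in $[(i+1)\ell_n,(i+2)\ell_n]$ throughout $[iT_n,(i+3)T_n]$, for $0\le i\le3$. Switch from the path built so far to these paths, alternating the two kinds. This gives a traversal of $[0,6\ell_n]$ during $[0,5T_n]$, which therefore exists except with probability at most $9q_n$.

Now restart each of the $6\ell_n$ clocks at its first contact after $5T_n$. Except with probability at most $6\ell_ng(T_n)$, all these contacts occur by time $6T_n$. On that event, given the past, the marks of this strip after $6T_n$ have a law of the form $P^{\mathbf a'}$. So a second attempt, during $[6T_n,11T_n]$, fails with conditional probability at most $9q_n$. Leftward traversals are treated in the same way. Altogether,
\[
q_{n+1}\le(6Kq_n)^2+6\ell_ng(T_n)\le(6Kq_n)^2+C\,2^{-n}T_0^{-\eta}.
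\]
Also $q_0\le3\delta T_0+2g(T_0/2)$. Taking $T_0$ large and then $\delta$ small, we obtain by induction $q_n\le(12K)^{-2}2^{-n}$ for all $n$.

Finally, require that the origin have no recovery in $[0,T_1]$. Require also, for each $n\ge1$, that some path stay in $[0,\ell_n]$ throughout $[0,T_{n+1}]$, and that $[0,\ell_n]$ be traversed in both directions during $[0,T_n]$. All this has probability at least
\[
1-\delta T_1-(6K+2)\sum_{n\ge1}q_n,
\]
which is positive for small $\delta$. Successive gluings over $J=[0,T_n]$ then give paths from $(o,0)$ up to every time $T_n$.
\end{proof}

\section{Time-change of the recoveries}

Now $G$ is any connected graph and each $R_x$ is a $\mu$-clock. The contacts are independent Poisson processes of rate $\lambda$, independent of the recoveries. We put
\[
\lambda_c=\inf\{\lambda>0:\text{the infection survives with positive probability}\}.
\]

\subsection{Infinite graphs}

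As in \cite{CL}, we compare with a dependent oriented percolation and count contours. A single clock may renew at a given time with probability close to one. For this reason we group many sites together, and ask only that one of their clocks be pausing.

\begin{te}\label{infinite}
Let $G$ be infinite, and let the clocks $(R_x)$ be $r$-dependent for some $r\ge1$. Then $\lambda_c<\infty$ if and only if $\mu$ is not a point mass.
\end{te}

\begin{proof}
If $\mu$ is the point mass at $t$, then $\xi_t=\emptyset$. Otherwise take $h$ and $q$ from Proposition \ref{desync}. The graph contains an infinite geodesic ray from $o$, which we identify with $\{0,1,2,\dots\}$. Let $W$ be a multiple of $r$, let $K\ge1$, and put
\[
B_i=\{iW,\dots,(i+1)W-1\},\qquad I_n=[nh/2,(n+1)h/2].
\]
A point $(i,n)$ with $0\le i\le n$ is \emph{good} if the following three conditions hold, and \emph{bad} otherwise:
\begin{itemize}
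\item[(a)] some site of $B_i$ has no recovery in $I_{n-1}\cup I_n$;
\item[(b)] every site of $B_i\cup B_{i+1}$ has at most $K$ recoveries in $I_n$;
\item[(c)] $B_i\cup B_{i+1}$ is flooded during $I_n$.
\end{itemize}

Suppose there is an infinite chain of good points $(i_n,n)$, with $i_0=0$ and $i_{n+1}-i_n\in\{0,1\}$. Suppose also that $o$ has no recovery in $I_0$, an event of probability at least $1-q$. Put $x_0=o$, and for $n\ge1$ let $x_n\in B_{i_n}$ be given by (a). If $x_n$ is infected throughout $I_n$, then by (c) the site $x_{n+1}$ is infected during $I_n$. By (a), it remains infected throughout $I_{n+1}$. So the infection survives. It is therefore enough to make the probability of such a chain larger than $q$.

Take $l$ points which are congruent modulo $3$ in both coordinates. For any two of them, either the sets $B_i\cup B_{i+1}$ are at distance more than $r$, or these sets coincide and the intervals $I_{n-1}\cup I_n$ are disjoint. We estimate three kinds of failure.

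First, apply \eqref{des1} to the clocks at multiples of $r$, which are independent. Condition (a) fails at all $l$ points with probability at most $q^{lW/r}$.

Second, if (b) fails at all $l$ points, choose an offending site for each point. There are $(2W)^l$ choices. For at least $l/r$ of the points the chosen sites are congruent modulo $r$, so their clocks are equal or independent. By \eqref{des2}, the probability is at most $(2W)^lP(H(K)\le h)^{l/r}$.

Third, given the recoveries, the events in (c) are independent. By Proposition \ref{flood}, the probability that (b) holds and (c) fails at all $l$ points is at most $\pi^l$, where $\pi\to0$ as $\lambda\to\infty$ with $W$ and $K$ fixed.

Given $\epsilon\in(0,1)$, choose $W$, then $K$, then $\lambda$, so that the three bounds are at most $\epsilon^l$. Among any $l$ bad points, at least $l/27$ are congruent modulo $3$ and have the same kind of failure. Hence
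\begin{equation}\label{peierls}
P(\text{$l$ given points are all bad})\le3\cdot2^l\epsilon^{l/27}.
\end{equation}

We finish with the usual contour argument \cite[Section 10]{Du}. In the coordinates $(i,n-i)$, chains move up or to the right in the quadrant. Suppose that the origin is good and that only finitely many points are reached by good chains. The outer boundary of the union of their unit squares is a circuit through the left side of the square at the origin. There are at most $3^N$ such circuits of length $N$. Half of the sides of a circuit face up or to the right, and the point just outside each of these sides is bad. So the circuit determines at least $N/4$ bad points. By \eqref{peierls}, the probability that there is no infinite chain tends to $0$ with $\epsilon$.
\end{proof}

\subsection{Finite graphs}

On a finite graph the infection is in danger only when all the clocks renew at nearly the same time. Put
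\[
u_n=P\bigl(R\cap(n,n+1]\ne\emptyset\bigr),\qquad n\ge0.
\]

\begin{te}\label{fingraph}
Let $G$ have $k$ vertices, and let the clocks be independent. If $\sum_nu_n^k=\infty$, the infection dies out almost surely for every $\lambda$. If $\sum_nu_n^k<\infty$, it survives with positive probability for every $\lambda>0$.
\end{te}

\begin{proof}
Let $C_n$ be the event that every site has a recovery in $(n,n+1]$, so that $P(C_n)=u_n^k$.

Suppose that the series diverges. Restarting each clock at its first point after $n$, we get
\[
P(C_n\cap C_{n'})\le u_n^k\,(u_{n'-n-1}+u_{n'-n})^k,\qquad n<n'.
\]
Thus $Z_N=\sum_{n\le N}\mathbf 1_{C_n}$ satisfies $\E Z_N^2\le\E Z_N+2^{k+1}(\E Z_N)^2$. By the Paley--Zygmund inequality, infinitely many $C_n$ occur with positive probability.

Consider the event that, for some finite $w$, there are arbitrarily late closed intervals of length $w$ which meet every $R_x$. Changing finitely many increments translates the tail of each clock by its own constant, so it does not affect this event. By Kolmogorov's zero--one law, the event has probability one. Given the recoveries, choose infinitely many disjoint intervals of this kind. Each is free of contacts with probability at least $e^{-\lambda k^2w}$, independently of the others. Almost surely one of them is, and no path crosses it.

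Suppose now that the series converges. Let $\mathcal F_l$ be generated by the contacts up to time $l$ and by each clock $x$ up to its own index $L_x(l)$. Given $\mathcal F_l$, the total number of recoveries in $[l,l+1]$ has mean at most $k(1+U([0,1]))$. By Markov's inequality and Proposition \ref{flood}, there is $\theta<1$ such that
\[
P(V\text{ is not flooded during }[l,l+1]\mid\mathcal F_l)\le\theta\qquad\text{for all }l.
\]

For $0\le i<n$, let $E_{i,n}$ be the event that every site has a recovery in $(i,n+1]$ and that $V$ is not flooded during any $[l,l+1]$ with $i<l<n$. The first requirement is $\mathcal F_i$-measurable, and flooding during $[l,l+1]$ is $\mathcal F_{l+1}$-measurable. Hence
\[
P(E_{i,n})\le(u_i+\dots+u_n)^k\,\theta^{n-i-1}.
\]
Grouping the terms according to $p=n-i$ and using H\"older's inequality,
\[
\sum_{i<n}P(E_{i,n})\le\sum_{p\ge1}(p+1)^k\theta^{p-1}\sum_{n\ge0}u_n^k<\infty.
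\]
So almost surely only finitely many $E_{i,n}$ occur, and only finitely many $C_n$ occur.

With positive probability no time belongs to all the sets $R_x$. Otherwise, restarting all clocks at their first common point, and repeating, we would find infinitely many $C_n$ almost surely.

Condition on a realization of the recoveries which has no common point, and for which almost surely only finitely many $E_{i,n}$ occur. For some $n_0\ge1$, the event
\[
\mathcal A=\{\text{no $E_{i,n}$ with $n\ge n_0$ occurs}\}
\]
has positive conditional probability. The same is true of
\[
\mathcal B=\{\text{$V$ is flooded during $[0,1]$, and $\xi_{n_0}\ne\emptyset$}\}.
\]
Indeed, the recoveries and the point $1$ cut $[0,n_0]$ into finitely many intervals. It is enough that $V$ be flooded during each of them, because at each endpoint some site does not recover.

Both events are increasing in the contacts. Increasing events of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Chapter 20]{LP}. So $\mathcal A\cap\mathcal B$ has positive conditional probability.

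On this event the infection survives. Otherwise $\xi_n\ne\emptyset=\xi_{n+1}$ for some $n\ge n_0$. Let $i<n$ be the last index for which $V$ is flooded during $[i,i+1]$. All sites are infected at some time in $(i,i+1)$, so each of them has a recovery in $(i,n+1]$. Then $E_{i,n}$ occurs, contradicting $\mathcal A$.
\end{proof}

\begin{os}
We have $u_n\le U((n,n+1])\le U([0,1])\,u_n$. The measure $U^{\otimes k}$ has distribution function $\E[L_1(t_1)\cdots L_k(t_k)]$, so it is the counterpart of the two-time potential measure in \cite[Section 3.1]{BMR}. Theorem \ref{fingraph} says that survival is possible exactly when this measure gives finite mass to a tube around the diagonal $t_1=\dots=t_k$.
\end{os}

\begin{ex}
Let $\bar F$ be regularly varying of index $-\alpha$, with $\frac12<\alpha<1$. The strong renewal theorem \cite{GL,Er} states that
\[
U((t,t+h])\sim\frac{\sin\pi\alpha}{\pi}\,\frac{h}{t\bar F(t)},\qquad t\to\infty,
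\]
where $h$ is a multiple of the span in the arithmetic case. The convergence of $\sum_nU((nh,(n+1)h])^k$ does not depend on $h$. Hence survival is possible if and only if
\[
\int_1^\infty\frac{dt}{(t\bar F(t))^k}<\infty.
\]
This decides every case in the range \eqref{gap}. The infection dies out when $k<1/(1-\alpha)$. When $k=1/(1-\alpha)$, the answer depends on the slowly varying factor of $\bar F$ through the integral above.
\end{ex}

\end{document}
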